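\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\lk}{lk}

\title{Mutation does not preserve the unlinking number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two-component links with unlinking number two that have mutants with unlinking number at least three, where the mutation sphere meets only one component. This answers Boileau's question for links. We also prove the corresponding result for knots in every closed orientable $3$--manifold other than $S^3$, $\mathbb{RP}^3$ and $L(3,1)$.
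\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textbf{Conway sphere} for a link $L\subset S^3$ is a sphere meeting $L$ transversely in four points. A \textbf{mutant} of $L$ is obtained by rotating the ball on one side of such a sphere through the angle $\pi$, so that the four points are exchanged in pairs. The \textbf{unlinking number}, or unknotting number, $u(L)$ is the least number of crossing changes that turn $L$ into an unlink. Mutants have the same double branched cover, and hence share many of the standard lower bounds on $u$. Boileau asked whether the unknotting number of a link is itself invariant under mutation \cite[Problem 1.69(C)]{Kirby}. Gordon and Luecke showed that a mutant of a knot with unknotting number one has unknotting number one \cite[Theorem 7.1]{GL}. Brittenham and Hermiller searched by computer for a counterexample, and found instead that unknotting number is not additive \cite[Section 3]{BH}. We show that the answer to Boileau's question is no.

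For links, a mutation may transfer knotting from one component to another, and one can combine this with \cite{BH} to change the unlinking number; see Remark~\ref{rem:pretzel}. That mechanism is unavailable when all four points of the Conway sphere lie on one component, as they do for a knot. Invariance fails in this case too, and already at the value two. We prove:

\begin{theorem}\label{thm:main}
There are infinitely many pairs of two-component links $L=K\cup C$ and $L'=K'\cup C$ in $S^3$, with $C$ unknotted, such that
\begin{itemize}
\item $L'$ is obtained from $L$ by mutation along a Conway sphere disjoint from $C$, and
\item $u(L)=2$ and $u(L')\geq 3$.
\end{itemize}
\end{theorem}

The links are constructed in Section~\ref{sec:links}. They depend on two integers $n$ and $N$, and have linking number zero. The proof uses neither \cite{BH} nor a computer. We call a crossing change between a component and itself a \textbf{self-change}.

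\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n$ admissible in the sense of Definition~\ref{defn:admissible}, and let $N$ be one of the infinitely many integers given by Proposition~\ref{prop:case1}. By that proposition $\det K=\det K'>1$, and these determinants are unbounded, so we obtain infinitely many pairs.

Proposition~\ref{prop:upper} shows that $u(L)\leq 2$. Since $K$ is knotted, a single crossing change unlinking $L$ would be a self-change of $K$, which Proposition~\ref{prop:case1} forbids. Thus $u(L)=2$.

Suppose $L'$ is unlinked by at most two crossing changes. One of them is a self-change of $K'$. Since the linking number is zero, none is between $K'$ and $C$. This leaves two possibilities.

\noindent{\bf Case 1.} There is one self-change of $K'$ and at most one of $C$. This contradicts Proposition~\ref{prop:case1}.

\noindent{\bf Case 2.} There are two self-changes of $K'$. They take place in the exterior of $C$, and afterwards $K'$ bounds a disk there. This contradicts Proposition~\ref{prop:case2}.
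\end{proof}

\begin{remark}\label{rem:pretzel}
If the Conway sphere may meet two components, then the inequality $u(7_1\#\overline{7_1})\leq 5$ of \cite{BH} gives arbitrarily large differences. Write $a^{[k]}$ for $k$ consecutive entries equal to $a$. The pretzel links
\[ P(7^{[k]},(-7)^{[k]},2,2)\qquad\text{and}\qquad P(7^{[k]},2,(-7)^{[k]},2) \]
differ by one mutation. A crossing change in each even column splits the first into an unknot and $\#^k(7_1\#\overline{7_1})$, so its unlinking number is at most $5k+2$. The components of the second have signatures $\pm 6k$, so its unlinking number is at least $6k$.
\end{remark}

\subsection{Knots in other 3--manifolds}

The unknotting number of a null-homotopic knot in a $3$--manifold is the least number of crossing changes after which it bounds an embedded disk. Mutation is performed in a ball, as before. Discarding $C$ and embedding its exterior elsewhere gives examples with a single component.

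\begin{theorem}\label{thm:knots}
Let $Y$ be a closed, connected, orientable $3$--manifold not homeomorphic to $S^3$, $\mathbb{RP}^3$ or $L(3,1)$. Then $Y$ contains a null-homotopic knot with unknotting number two that has a mutant with unknotting number at least three.
\end{theorem}

\begin{proof}
We use prime decomposition and geometrization. They imply that the universal cover of $Y$ embeds in $S^3$, and that $\pi_1(Y)$ either has an element of infinite order or is a finite group acting freely and orthogonally on $S^3$. The only such finite groups with no element of order at least four are $1$, $\Z/2$ and $\Z/3$. So we may embed the solid torus exterior of $C$ in $Y$ with its core of order at least four, possibly infinite. Now apply Propositions~\ref{prop:upper} and~\ref{prop:case2}.
\end{proof}

We do not settle the question for knots in $S^3$. Our lower bound needs a covering space in which the two strands through the Conway sphere lie on different components.

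\subsection{Origins of the construction}

In their study of $\theta$--curves, Baker, Buck, O'Donnol, Moore and Taylor \cite[Section 4]{theta} consider a tangle that a crossing change would make trivial, and cap it off with a second tangle chosen so that the same change produces the unknot. They then use the double branched cover, by way of \cite{GL}, to locate the crossing arc relative to Conway spheres. The exceptional cases they must exclude come from the tangles of Eudave-Mu\~noz \cite{EM}, whose crossing arcs pass through a Conway sphere.

We use this capping strategy constructively, starting from the exceptions. The standard crossing change on the tangle $\mathcal A_2(\ell,m)$ of \cite{GL} can be viewed as sliding a ring over a trivial $2$--strand tangle and unhooking it from one strand. We slide a ring over a trivial $3$--strand tangle, unhook it from two strands, and cap off so that the result is an unlink.

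For the lower bound we apply the Montesinos trick \cite{Mon} to a covering link. Covering links were used to bound unlinking numbers by Kohn \cite{Kohn} and splitting numbers by Cha, Friedl and Powell \cite{CFP}. Corollary~\ref{cor:square} is in the spirit of Lickorish's linking form obstruction \cite{Lick}.

\section{Definitions and Conventions}

We write $\Sigma(H)$ for the double cover of $S^3$ branched along a link $H$, and $\tau$ for its covering involution. The determinant $\det H$ is the order of $H_1(\Sigma(H))$, or $0$ if this group is infinite. It is unchanged by mutation. Linking numbers in rational homology spheres take values in $\Q$.

\subsection{Rational tangles and determinants}

The rational tangle $\infty=1/0$ has two vertical strands, and $0=0/1$ has two horizontal strands. Thus $1/(2N)$ consists of $N$ full twists of two vertical strands. If a link is the union of $2$--strand tangles $A$ and $G$, then Conway's formula \cite{Conway} states that
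\begin{equation}\label{eq:conway}
\det(A\cup G)=\big|\det(A\cup 0)\det(\infty\cup G)\pm\det(A\cup\infty)\det(0\cup G)\big|,
\end{equation}
where $0$ and $\infty$ denote the rational tangles of these slopes on the appropriate side of the sphere.

\begin{lemma}\label{lem:det}
Let $E$ be a disk, and let the knot $H$ meet a ball $E\times I$ in two vertical strands. Let $H(p/q)$ be the result of replacing them with the tangle $p/q$.
\begin{enumerate}
\item For a fixed choice of sign, $\det H(p/q)=|p\det H\pm q\det H(0)|$ for all $p/q$.
\item Any two distinct lifts to $\Sigma(H)$ of circles $\bdry E\times\{t\}$ have linking number $\pm\det H(0)/\det H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ball lifts to a solid torus $T$ with meridian $\mu$, and the circles lift to parallel longitudes $l$. The manifold $\Sigma(H(p/q))$ is the filling of the exterior of $T$ along $p\mu+ql$. There is a homomorphism $\varphi\colon H_1(\bdry T)\to\Z$ whose absolute value on a slope is the order of the first homology of that filling, or $0$ if it is infinite. This gives (1). Linking number with the core of $T$ has the same kernel as $\varphi$, so it equals $\varphi/\varphi(\mu)$. This gives (2).
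\end{proof}

\subsection{Ring sums}

\begin{defn}
Let $M$ be a link and $W$ a disk transverse to $M$, with $\bdry W$ disjoint from $M$. Let $a\subset W$ be an arc from a point of $M\cap W$ to $\bdry W$, otherwise missing $M$. Thicken $a$ to a narrow band joining $M$ to the \textbf{ring} $\bdry W$. The band is normal to $W$ at one end and tangent to $W$ at the other, so it makes $m/4$ full turns about $a$ for an odd integer $m$. The result of banding $M$ to $\bdry W$ is the \textbf{$m$--ring sum} along $a$.
\end{defn}

Changing $m$ by $4$ adds a full twist to the band, and so is a self-change.

\begin{lemma}\label{lem:ring}
\leavevmode
\begin{enumerate}
\item If $W$ meets $M$ once, the $m$--ring sum ties into $M$ a local knot $T_m$ of determinant $|m|$. The knots $T_{\pm1}$ are trivial.
\item Suppose $W$ meets $M$ twice, and $a,a'$ are disjoint arcs starting at the two points. Then the $m$--ring sums along $a$ and $a'$ differ by a mutation of a regular neighborhood of $W$. Their determinant is congruent to $\pm\det M$ modulo $2m$. If $m=1$, they are isotopic by an isotopy supported in that neighborhood.
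\end{enumerate}
\end{lemma}

\begin{proof}
(1) The knot $T_m$ is obtained by banding together the components of a Hopf link. For $m=\pm1$ the strand just makes one turn about its former position, so $T_{\pm 1}$ is trivial. By Lemma~\ref{lem:det}(1), successive half twists in the band give the absolute values of an arithmetic progression whose difference is $2$, the determinant of the Hopf link. Hence $\det T_m=|m|$.

(2) Identify $W$ with a round disk so that rotation by $\pi$ exchanges $a$ and $a'$. This rotation extends to a product neighborhood of $W$, where it preserves $M$ and the ring and exchanges the bands. It is the required mutation. When $m=1$ one strand spirals once around the other, so both tangles are the same full twist.

Let $A$ be the tangle of the ring sum in this neighborhood, marked so that $M$ meets the neighborhood in the tangle $0$. Then $A\cup 0$ is $T_m$ together with a meridian of the ring, and has determinant $2|m|$. In $A\cup\infty$ the two strands are joined on each side of $W$. The ring then bounds a disk passing over one of the joins and missing the rest of the link, so $A\cup\infty$ is an unknot. Now apply \eqref{eq:conway}.
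\end{proof}

\subsection{Preliminary results on covering linking numbers}

Let $H\cup J_1\cup\dots\cup J_k$ be an oriented link with each $\lk(H,J_i)$ even. Each $J_i$ has two lifts $\tilde J_i$ and $\tau\tilde J_i$ to $\Sigma(H)$, which we give the lifted orientations. Set
\[ \lambda_H(J_1,\dots,J_k)=\big(\lk(\tilde J_i,\tau\tilde J_j)\big)_{1\leq i,j\leq k}. \]
For $k=1$ this is a rational number that does not depend on the choice of lift or orientation.

\begin{lemma}\label{lem:lambda}
\leavevmode
\begin{enumerate}
\item A self-change of $J_i$ alters the $(i,i)$ entry of $\lambda_H$ by $0$ or $\pm2$, and alters no other entry. Tying a local knot in $J_i$ alters no entry.
\item Suppose that $k$ self-changes of $H$, made in disjoint balls missing the $J_i$, produce an unknot $H_0$. Then
\[ \lambda_H=\lambda_{H_0}+X^{T}G^{-1}X, \]
where $G$ is a symmetric $k\times k$ matrix with $|\det G|=2^{-k}\det H$. The entries of $X$ are the linking numbers in $\Sigma(H_0)=S^3$ of the $\tilde J_i$ with the cores of the solid tori covering the balls.
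\end{enumerate}
\end{lemma}

\begin{proof}
(1) A self-change lifts to two crossing changes. Either both are self-changes or both are between $\tilde J_i$ and $\tau\tilde J_i$. A local knot lifts to a local knot in each lift.

(2) By the Montesinos trick \cite{Mon}, $\Sigma(H)$ is obtained from $S^3$ by half-integral surgery on the $k$ cores. Let $G$ be their linking matrix, with the surgery coefficients on the diagonal. Then $2G$ presents $H_1(\Sigma(H))$. If curves $v,w$ have vectors $x_v,x_w$ of linking numbers with the cores, the surgery changes $\lk(v,w)$ by $-x_v^TG^{-1}x_w$; see \cite{PY}. The involution preserves the orientation of $S^3$ and reverses each core, so $x_{\tau w}=-x_w$. The formula follows.
\end{proof}

\begin{cor}\label{cor:square}
Suppose $H\cup J_1\cup\dots\cup J_k$ is unlinked by $k$ self-changes of $H$ together with at most $s$ self-changes of each $J_i$. Then there is a diagonal matrix $\Theta$, with even integer entries of absolute value at most $2s$, and an integer $x$ such that
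\[ \det H\cdot\det(\lambda_H-\Theta)=\pm 2^kx^2. \]
\end{cor}

\begin{proof}
As usual, the changes may be made in disjoint balls, and hence in any order. Make those on the $J_i$ first. Since $\lambda$ vanishes for an unlink, Lemma~\ref{lem:lambda} gives $\lambda_H-\Theta=X^TG^{-1}X$. Take determinants.
\end{proof}

\subsection{The links $L$ and $L'$}\label{sec:links}

We work in $\mathbb{R}^3$, with the $x$--axis pointing east and the $z$--axis vertical. Let $D$ be a round disk in the $xy$--plane centered at the origin, and let $x_1<x_2<x_3$ be points of the $x$--axis in its interior. Choose round disks $E,E'\subset\operatorname{int}D$, centered on the $x$--axis, so that $E$ contains $x_1,x_2$ but not $x_3$, and $E'$ contains $x_2,x_3$ but not $x_1$.

In the $xz$--plane draw disjoint rectangular loops $O,R,Q$ that meet $D\times[-2,2]$ exactly in the vertical segments over $x_1,x_2,x_3$ respectively. The loop $O$ extends to the west. The loops $R$ and $Q$ extend to the east, with $Q$ nested inside $R$. Put $c=\bdry E'\times\{0\}$ and $\bar c=\bdry E'\times\{-1\}$. We use three narrow bands with straight horizontal cores:
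\begin{itemize}
\item $b$ runs east from $(x_1,0)\in O$ to $c$, and makes $5/4$ full turns;
\item $\bar b$, from $O$ to $\bar c$, is the reflection of $b$ in the plane $z=-1/2$;
\item $e$ runs in the $y$--direction from $(x_2,-1)\in R$ to $\bar c$, and makes $23/4$ full turns.
\end{itemize}
Let $P$ be the knot formed by banding $O$, $\bar c$ and $R$ together along $\bar b$ and $e$, and let $M=P\cup Q$. Let $U$ be the result of banding $M$ to $c$ along $b$.

The link $M$ meets the ball $B=D\times[0,1]$ in three vertical strands, the first two on $P$ and the third on $Q$. The part of $M$ outside $B$ is our cap. It was chosen to make $U$ trivial.

\begin{lemma}\label{lem:cap}
We have $P=T_{23}$ and $\det M=46$. The link $U$ is isotopic to $R\cup Q$ by an isotopy that fixes $Q$ and a neighborhood of the region between the eastern sides of $R$ and $Q$.
\end{lemma}

\begin{proof}
Shrinking $O$ across its planar disk and along $\bar b$ exhibits $P$ as a $23$--ring sum on the unknot $R$. The planar disk bounded by $Q$ meets $P$ once, in a point of $\bar c$. So $M$ is the connected sum of $P$ and a Hopf link.

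In $U$, the disk bounded by $O$ and the bands $b,\bar b$ form a single band from $c$ to $\bar c$. Its core lies in the $xz$--plane, west of the annulus $\bdry E'\times[-1,0]$, and the twisting of $b$ cancels that of $\bar b$. We may therefore isotope this band to a vertical strip in the annulus. The rest of the annulus is a disk bounded by the band sum of $c$ and $\bar c$. It misses $R\cup Q$ and meets $e$ only in an end of $e$. Shrinking across this disk and along $e$ leaves $R\cup Q$.
\end{proof}

Let $w$ be the westernmost point of $\bdry D$. Choose an embedded arc $g\subset D$ from $w$ to $x_3$ that meets $E$ in a single arc separating $x_1$ from $x_2$. Consider the path on $\bdry B$ that starts at $c$, runs west along the $x$--axis through $(x_1,0)$ to $(w,0)$, rises to $(w,1)$, and follows $g\times\{1\}$ to $(x_3,1)$. Thicken it to a thin disk $W_0\subset\bdry B$ with $(x_1,0)$ and $(x_3,1)$ in its interior, meeting $E'\times\{0\}$ exactly in a short arc of $c$ that contains the end of $b$.

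Let $\sigma$ be the half twist of $D\times\{1\}$ that is supported in $E\times\{1\}$ and exchanges $(x_1,1)$ and $(x_2,1)$. For $n\in\Z$ put $W_n=\sigma^n(W_0)$. The disk $W_n$ meets $M$ only at $(x_1,0)\in P$ and $(x_3,1)\in Q$. Define
\[ M_n=P_n\cup Q\qquad\text{and}\qquad M_n'=P\cup Q_n \]
to be the $5$--ring sums of $M$ with $\bdry W_n$ at these two points. For $M_n$ we use the band $b$. For $M_n'$ we use a short band $b'$ near $(x_3,1)$ that is independent of $n$. By Lemma~\ref{lem:ring} these links are mutants, $P_n=T_{23}\#T_5$, and $Q_n=T_5$.

Finally, let $\beta$ be a straight band between the eastern sides of $R$ and $Q$, with $N$ full twists, and let $C$ be a small circle around $\beta$. Let $K$ and $K'$ be the knots obtained by banding together the components of $M_n$ and of $M_n'$ along $\beta$. Set $L=K\cup C$ and $L'=K'\cup C$. These links have linking number zero. They differ by mutation of a neighborhood of $W_n$, which is disjoint from $C$.

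\begin{prop}\label{prop:upper}
Two self-changes of $P_n$ turn $M_n$ into $U$. The same two changes, regarded as self-changes of $K$, unlink $L$.
\end{prop}

\begin{proof}
The closure $F$ of $\bdry B\setminus(W_n\cup(E'\times\{0\}))$ is a disk. Its boundary consists of the arc of $\bdry W_n$ not lying in $c$ and the arc of $c$ not lying in $\bdry W_n$. Its interior meets $M_n$ only at $(x_1,1)$ and $(x_2,1)$, both of which lie on $P_n$. Pushing the first arc across $F$ to the second makes two self-changes and replaces the ring $\bdry W_n$ by $c$. The result is $U$.

This homotopy avoids $\beta$ and $C$, as does the isotopy of Lemma~\ref{lem:cap}. So $L$ becomes the union of $C$ with the band sum of $R$ and $Q$ along $\beta$. Shrinking $Q$ across its planar disk and along $\beta$ shows that this is an unlink.
\end{proof}

Reducing the twisting of $b$, or of $b'$, from $5/4$ to $1/4$ of a turn is a self-change. By Lemma~\ref{lem:ring}(2), these two operations take $M_n$ and $M_n'$ to the same ordered link, which we call $M_n^\circ$. In particular $M_n$, $M_n^\circ$ and $M_n'$ all have linking number zero.

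\section{Proof of the lower bounds in Theorem~\ref{thm:main} and Theorem~\ref{thm:knots}}

\subsection{Case 1: When the knotted component is changed once.}

\begin{prop}\label{prop:case1}
Fix $n$. Then $\det K=\det K'$ tends to infinity with $N$. For infinitely many $N>0$ this determinant exceeds $1$, and neither $L$ nor $L'$ can be unlinked by one self-change of its knotted component together with at most one self-change of $C$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:ring}(2) and~\ref{lem:cap}, $\det M_n=\det M_n'\equiv\pm46\pmod{10}$. Write this determinant as $2\Delta$. Then $\Delta\equiv\pm2\pmod 5$, so $\Delta$ is a positive integer that is not a square.

Apply Lemma~\ref{lem:det} to a ball about a cross-section of $\beta$, with $C$ as one of its horizontal circles. Inserting the tangle $0$ cuts $\beta$ and recovers $M_n$ or $M_n'$. Writing $d_N=\det K=\det K'$, we obtain
\[ d_N=|d_0\pm4N\Delta|\qquad\text{and}\qquad |\lambda_K(C)|=|\lambda_{K'}(C)|=2\Delta/d_N. \]
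If either link can be unlinked as in the statement, Corollary~\ref{cor:square} with $k=s=1$ shows that one of
\[ \Delta,\qquad d_N+\Delta,\qquad |d_N-\Delta| \]
is a square. The first is not. For large $N$ the other two run through nonconstant arithmetic progressions, so they are squares only for a set of $N$ of density zero.
\end{proof}

\subsection{Case 2: When the knotted component is changed twice.}

We need two computations, which are Propositions~\ref{prop:quadratic} and~\ref{prop:bounded} below:
\begin{itemize}
\item $q(n)=23\,\lambda_P(Q_n)$ is a quadratic polynomial in $n$ with leading coefficient $\pm228$ or $\pm232$;
\item $\lambda_{Q_n}(P)=2j\pm\frac25$ for some integer $j$ with $|j|\leq3$.
\end{itemize}

\begin{defn}\label{defn:admissible}
An integer $n$ is \textbf{admissible} if $2a\,(q(n)-23\theta)$ is not the square of a rational number for any $\theta\in\{0,\pm2,\pm4\}$ and any integer $a$ with $0<|a|\leq26$.
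\end{defn}

\begin{lemma}
There are infinitely many admissible integers.
\end{lemma}

\begin{proof}
Each of the finitely many polynomials $f=2a(q-23\theta)$ has leading coefficient $\pm4\cdot114a$ or $\pm16\cdot29a$. This is not a square, because $114$ and $29$ are squarefree and exceed $|a|$. Hence each $y^2-f(n)$ is irreducible in $\Q[n,y]$. By Hilbert's irreducibility theorem, there are infinitely many integers $n$ for which they all remain irreducible in $\Q[y]$.
\end{proof}

Let $V$ be the solid torus exterior of $C$. The next proposition applies in particular to $Y=V$.

\begin{prop}\label{prop:case2}
Let $n$ be admissible and $N$ arbitrary. Embed $V$ in a $3$--manifold $Y$ whose universal cover embeds in $S^3$, so that the core of $V$ has order at least four, possibly infinite, in $\pi_1(Y)$. Then, in $Y$, the unknotting number of $K$ is at least two and that of $K'$ is at least three.
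\end{prop}

\begin{proof}
The small disk bounded by $C$ gives a meridian disk of $V$ that cuts across $\beta$. Cutting $V$ along it gives a ball in which $K'$ becomes two arcs. One comes from $P$ and has both ends on one copy of the disk. The other comes from $Q_n$ and has both ends on the other copy. Joining the ends within these disks recovers $M_n'$.

A component of the preimage of $V$ in the universal cover of $Y$ is a chain, or a cycle of length at least four, of copies $B_i$ of this ball. Let $F_i$ be the disk between $B_{i-1}$ and $B_i$. We index so that the lift $\tilde K_i$ of $K'$ crossing $F_i$ consists of the $P$--arc in $B_i$ and the $Q_n$--arc in $B_{i-1}$. Consider the link formed by
\[ H=\tilde K_0,\qquad J_1=\tilde K_1,\qquad J_2=\tilde K_{-1}. \]
It lies in $B_{-2}\cup\dots\cup B_1$ and misses $F_{-2}$ and $F_2$. So it lies in a ball, and we regard it as a link in $S^3$.

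The disk $F_0$ extends to a sphere that meets this link in two points of $H$ and separates $J_1$ from $J_2$. The arcs in $B_1$ and $B_{-2}$ are local knots in $J_1$ and $J_2$. Apart from these, the link is the connected sum of two copies of $M_n'$, taken along $P$ in the first and along $Q_n$ in the second. Thus $H=T_{23}\#T_5$ has determinant $115$. The lifts of $J_1$ and $J_2$ lie in different summands of $\Sigma(H)=\Sigma(P)\#\Sigma(Q_n)$, and so
\[ \lambda_H(J_1,J_2)=\begin{pmatrix}\lambda_P(Q_n)&0\\0&\lambda_{Q_n}(P)\end{pmatrix}. \]

A crossing change on $K'$ lifts in one of two ways, according to whether the loops at its double point are null-homotopic in $Y$. If they are, it gives exactly one self-change on each lift of $K'$ and nothing else. Otherwise it gives no self-changes. Knots with unknotting number one are prime \cite{Sch}, so $H$ needs at least two self-changes. Hence $K'$ needs at least two crossing changes of the first kind. The same holds for $K$, whose lifts have type $P_n\#Q=T_{23}\#T_5$.

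Suppose two crossing changes unknot $K'$. Both are then of the first kind. A disk bounded by the resulting knot lifts to disjoint disks, so $H\cup J_1\cup J_2$ is unlinked by two self-changes on each component. Corollary~\ref{cor:square} with $k=s=2$ gives $\theta,\theta'\in\{0,\pm2,\pm4\}$ and $x\in\Z$ with
\[ 115\,\big(\lambda_P(Q_n)-\theta\big)\big(\lambda_{Q_n}(P)-\theta'\big)=\pm4x^2. \]
By Proposition~\ref{prop:bounded}, $\lambda_{Q_n}(P)-\theta'=2a/5$, where $a=5j'\pm1$ for an integer $j'$ with $|j'|\leq5$. Thus $0<|a|\leq26$ and $2a(q(n)-23\theta)=\pm4x^2$. After replacing $a$ by $-a$ if necessary, this contradicts the admissibility of $n$.
\end{proof}

\section{Ring sums and covering linking numbers}

It remains to compute the two covering linking numbers of $M_n'=P\cup Q_n$. One grows with $n$, while the other stays bounded and is never an integer.

\subsection{The cover branched along $P$.}

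\begin{prop}\label{prop:quadratic}
The function $23\,\lambda_P(Q_n)$ is a quadratic polynomial in $n$, with rational coefficients and with leading coefficient $\pm228$ or $\pm232$.
\end{prop}

\begin{proof}
The knot $P$ meets $Z=E\times[\frac12,\frac32]$ in two vertical strands. The preimage of $Z$ in $\Sigma(P)$ is $\tilde Z=\tilde E\times[\frac12,\frac32]$, where $\tilde E$ is an annulus whose boundary circles are exchanged by $\tau$. The half twist $\sigma$ lifts to a Dehn twist along the core $\kappa$ of $\tilde E$. Let $\ell$ be the linking number of two copies of $\kappa$ at different heights, oriented alike.

Outside $Z$ the knot $Q_n$ does not depend on $n$. Inside $Z$ it consists of the two arcs $\bdry W_n\cap(E\times\{1\})$. Each separates the two branch points, so it lifts to two spanning arcs of $\tilde E\times\{1\}$. Choose lifts $\tilde Q_n$ that agree outside $\tilde Z$ for all $n$. Each contains two of the four spanning arcs.

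These two arcs cross $\tilde E$ in the same direction. Indeed, consider the part of $Q_n$ that leaves $Z$, travels along $\bdry W_n$ around $(x_1,0)$, and returns to $Z$. Together with a short arc of $\bdry E\times\{1\}$ it bounds a subdisk of $W_n$ meeting $P$ once. Its lift therefore changes sheets, leaving $\tilde E\times\{1\}$ through one boundary circle and returning through the other. The two arcs of $\tau\tilde Q_n$ then cross $\tilde E$ in the opposite direction.

Move the four arcs vertically to four different heights, making the compensating adjustment just outside $\tilde Z$ and independently of $n$. Within its own level annulus, each arc of $\tilde Q_n$ is homologous rel endpoints to the corresponding arc of $\tilde Q_0$ plus $n\kappa$, for a suitable orientation of $\kappa$. For $\tau\tilde Q_n$ the correction is $-n\kappa$. The homologies for one lift are disjoint from the other lift and its homologies. So, with $\kappa_1,\dots,\kappa_4$ the copies of $\kappa$ at the four heights,
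\[ \lambda_P(Q_n)=\lk\big(\tilde Q_0+n\kappa_1+n\kappa_2,\ \tau\tilde Q_0-n\kappa_3-n\kappa_4\big). \]
This is a polynomial of degree at most two in which $n^2$ has coefficient $-4\ell$. By Lemma~\ref{lem:det}(2), $\ell=\pm h/23$, where $h=\det P(0)$.

To find $h$, erase $Q$ and enlarge $Z$ to $D\times[-\frac14,2]$, in which $P$ is still the tangle $\infty$. Consider the tangle obtained by banding the first strand to $c$ along the core of $b$ with $m/4$ turns. For $m=\pm1$ it is one or the other full twist $\pm1/2$. Rotating the first strand by $\pi$ about the core of $b$ trades a half turn of the band for a crossing between the two western ends. So the tangle is rational, with fraction $\pm m/2$. For $m=5$ the resulting knot is a component of $U$, and hence trivial. Lemma~\ref{lem:det}(1) now gives $|5\cdot23\pm2h|=1$. Thus $h$ is $57$ or $58$, and $4h$ is $228$ or $232$.
\end{proof}

\subsection{The cover branched along $Q_n$.}

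\begin{prop}\label{prop:bounded}
For every $n$ there is an integer $j$ with $|j|\leq3$ such that $\lambda_{Q_n}(P)=2j\pm\frac25$.
\end{prop}

\begin{proof}
Write $M_n^\circ=P^\circ\cup Q^\circ$. One self-change of the first component takes $M_n^\circ$ to $M_n$, and two more take $M_n$ to the unlink $U$. So $Q^\circ$ is an unknot and, by Lemma~\ref{lem:lambda}(1), $\lambda_{Q^\circ}(P^\circ)=2j$ with $|j|\leq3$.

The link $M_n^\circ$ is also obtained from $M_n'$ by a self-change of $Q_n$ in a small ball $\Omega$ about the band $b'$. Since $\det Q_n=5$, Lemma~\ref{lem:lambda}(2) gives
\[ \lambda_{Q_n}(P)=2j\pm\tfrac25x^2, \]
where $x$ is the linking number in $S^3$ of a lift of $P$ with the core of the solid torus $\tilde\Omega$ covering $\Omega$. We show that $x=\pm1$.

Outside $\Omega$, the knot $Q_n$ agrees with the Hopf link $Q\cup\bdry W_n$. The exterior of this Hopf link is $T^2\times I$, and the core of $b'$ is a vertical arc in it. Hence the exterior of $Q_n\cup\Omega$ is the product of a punctured torus with an interval. Its fundamental group is free on two loops $\mu,\mu'$ that meet once in a level torus. Here $\mu$ circles $Q$ just above $W_n$, while $\mu'$ follows $P$ through $W_n$ and returns around the outside of the ring.

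Since $Q$ is unknotted, the complement of $Q$ and a neighborhood of $W_n$ has fundamental group generated by $\mu$. Thus $P$, suitably oriented, is freely homotopic to $\mu'\mu^i$ for some $i$, and $i$ is odd because $\lk(P,Q_n)$ is even. The fundamental group of the exterior of $\tilde\Omega$ is the subgroup of words of even length in $\langle\mu,\mu'\mid\mu^2,\mu'^2\rangle$. It is infinite cyclic, generated by $\mu'\mu$. So a lift of $P$ generates the first homology of the exterior of $\tilde\Omega$, which says that $x=\pm1$.
\end{proof}

\end{document}
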